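# Exact kinetics of slow autocatalytic fronts in open chaotic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kinetics of the reaction $A+B\to2B$ in a time-periodic open flow, in the limit of small front speed or reaction range $\varepsilon$. The flow is smooth, planar and incompressible, and its chaotic saddle is a horseshoe with incommensurate stretching factors. We prove an asymptotic formula for the product area that holds uniformly in time and has no fitted parameter. The area is the passive area plus a term of order $\varepsilon^{2-D_0}$, which is switched on by a Gaussian distribution function. We also obtain the production rate at every stage. The known steady-state exponent is thereby proved and its amplitude is found. The widely used singular reaction equation, however, fails for all these flows. Its production term is too small by a power of $\varepsilon$ during the transient, and the true approach of a droplet to the steady state obeys a linear equation.

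## I. Introduction

An autocatalytic substance released into an open chaotic flow collects along the unstable manifold of the chaotic saddle. Károlyi, Péntek, Toroczkai, Tél and Grebogi [1,2] described its area $\mathcal A$ by the equation

$$
\dot{\mathcal A}=-\kappa\mathcal A+g(t)(2-D_0)\,v_r\,\mathcal A^{-\beta},\qquad \beta=\frac{D_0-1}{2-D_0},\tag{1}
$$

and by a corresponding map for reactions at discrete times. Here $\kappa$ is the escape rate, $D_0$ the dimension of the manifold, $v_r$ the front speed, and $g$ a geometrical factor fitted to simulations. The steady area scales as $v_r^{2-D_0}$. The derivation assumes that one width describes all stripes of product at a given time.

Equation (1) has since been proposed as a universal law [3,4] and adapted to nonhyperbolic flows [5]. For multifractal saddles it has been stated that the information dimension $D_1$ should replace $D_0$ in $\beta$ [6]. The only exact solutions we know of concern piecewise linear baker maps [7]. In the basic example there, the stripes are straight and all contract at one rate, so the assumption of a single width is not put to a serious test.

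In this paper we solve the problem for smooth flows with nonuniform stretching. Up to an error that is small compared with $\mathcal A^*$ at all times, the area after $n$ periods is

$$
\mathcal A(n)\simeq\mathcal A_{\rm p}(n)+\mathcal A^*\,\Phi\!\left(\frac{n-t_*}{\Delta}\right).
$$

Here $\mathcal A_{\rm p}$ is the area without reaction and $\Phi$ is the standard normal distribution function. The quantities $\mathcal A^*\propto\varepsilon^{2-D_0}$, $t_*$ and $\Delta$ are given explicitly by the passive dynamics. No choice of $g(t)$ or of $\beta>0$ reconciles Eq. (1) with this result.

The reason is that area and production belong to different stripes. Most of the area of a decaying droplet lies in a few weakly stretched stripes, while most of the front borders the many strongly stretched ones. The latter reach the width $\varepsilon$ first. Production therefore saturates while the area is still far above its steady value.

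Several ingredients come from earlier work. The balance between growth and compression of one filament is the lamellar picture of Ref. [11], and the limiting fronts are the burning invariant manifolds of Ref. [12]. Fluctuations of stretching were used for linearly decaying fields in Ref. [13], and rate equations with a time-dependent effective dimension were proposed in Ref. [14]. We use the theorem of Kesseböhmer and Kombrink [8] on the Minkowski content of Cantor sets, which rests on Lalley's renewal theory [9]. Central limit theorems for related counting problems appear in Ref. [10]. What is new here is the reduction of the reacting flow to passive geometry with a sharp constant, and the kinetic laws that follow.

Section II defines the model and Sec. III states the results. The proofs are in Sec. IV, and Sec. V discusses their scope.

## II. The model flow and the reaction

Let $u(x,t)$ be a smooth divergence-free velocity field in the plane, of period 1, whose trajectories exist for all times. The map $F_{t,s}$ carries a tracer from time $s$ to time $t$, and $F=F_{1,0}$. We observe at integer times and introduce a compact seed of $B$ at a time $t_0\in(-1,0]$. Since the origin of time is arbitrary, this covers every phase of the flow.

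The timing of the reaction is given by a 1-periodic measure $m$ on the time axis, with unit mass per period. An *infection path* is a solution of

$$
dx=u(x,t)\,dt+\varepsilon\,a(t)\,m(dt),\qquad |a(t)|\le1,\tag{2}
$$

with $a$ a measurable vector function. The product region $B_n$ consists of the positions at time $n$ of all infection paths that start in the seed. This includes both autocatalytic models of Ref. [1]:

- $m(dt)=dt$ gives a front moving at speed $v_r=\varepsilon$ relative to the fluid.
- Atoms of mass $\tau$ at spacing $\tau$, with $1/\tau$ an integer, give instantaneous reactions of range $\sigma=\varepsilon\tau$. For an integer lag $\tau$, take $\tau$ as the period.

Let $S_n\subset B_n$ be the passive image of the seed, and put $S=S_0$. Let $\Sigma$ be the set of points with bounded orbit under $F$. We make four assumptions.

**(H1) Openness.** The set $\Sigma$ is compact. For each compact $Q$ there is a compact $Q'$ such that, for all small $\varepsilon\ge0$, a path that lies in $Q$ at two times stays in $Q'$ between them.

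**(H2) Hyperbolicity.** The saddle $\Sigma$ is a hyperbolic Cantor set on which $F$ is topologically mixing. Its unstable and stable manifolds are denoted by $W$ and $W^s$.

**(H3) Incommensurate stretching.** The logarithms of the moduli of the unstable multipliers of the periodic orbits are not all integer multiples of one number. Two orbits for which their ratio is irrational suffice.

**(H4) Seed.** The boundary $\partial S$ consists of finitely many smooth arcs meeting only at endpoints. It intersects $W^s$, and all intersections are transversal and away from the endpoints.

We call the seed a *droplet* if the interior of $S$ meets $W^s$. A line seed of zero area is also allowed.

Condition (H1) holds whenever $u$ tends to a nonzero constant at infinity, uniformly in time. Outside a large disc every path then drifts downstream, so excursions that return have bounded duration.

An explicit example of (H1)–(H3) is a quarter turn followed by a quadratic shear, $F(x,y)=(b-x^2-y,\,x)$, with reactions at integer times. For large $b$ it has a horseshoe [15]. Paths obey $x_{n+1}+x_{n-1}=b-x_n^2+O(\varepsilon)$, which bounds any interior maximum of $|x_n|$ and gives (H1). The two fixed points have logarithmic multipliers $\operatorname{arcosh}(\sqrt{1+b}\pm1)$. Their ratio is a nonconstant analytic function of $b$, so (H3) holds with at most countably many exceptions.

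We observe in a bounded open region $\Omega\supset\Sigma$ whose boundary meets each unstable curve in a set of zero length. With $|\cdot|$ denoting area or length, put

$$
\mathcal A(n)=|B_n\cap\Omega|,\qquad \mathcal A_{\rm p}(n)=|S_n\cap\Omega|,\qquad P(n)=|(B_n\setminus FB_{n-1})\cap\Omega| .
$$

Thus $P(n)$ is the observed area produced during the last period.

## III. Results

Three properties of the passive flow enter. The first is the pressure function

$$
p(q)=\lim_{k\to\infty}\frac1k\ln\sum_{F^kz=z}\Lambda_k(z)^{-q},
$$

where $\Lambda_k(z)$ is the modulus of the unstable eigenvalue of $DF^k(z)$. It is decreasing and, by (H3), strictly convex. The topological entropy is $h=p(0)$ and the escape rate is $\kappa=-p(1)$. The zero of $p$ is $d=D_0-1\in(0,1)$. We write

$$
\lambda_q=-p'(q),\quad \lambda=\lambda_d,\quad L=\ln\frac1\varepsilon,\quad t_*=\frac L\lambda,\quad \Delta=\sqrt{\frac{p''(d)\,L}{\lambda^3}},
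$$

and $\Phi_\varepsilon(n)=\Phi\big((n-t_*)/\Delta\big)$.

The second is the stretching history of the manifold. If $e(z)$ is a unit tangent to $W$ at $z$, put

$$
w(z)=\int_{(-\infty,0]}|DF_{t,0}(z)\,e(z)|\;m(dt).\tag{3}
$$

Let $w_-$ be the same integral over $(-\infty,-1]$. The integrand decays exponentially, uniformly on compact parts of $W$. Both functions are therefore continuous, and $0<w_-<w$.

The third is the Minkowski measure of $W$. Writing $[E]_r$ for the closed $r$-neighborhood of a set $E$, it is defined by

$$
\int f\,d\mathcal M=\lim_{r\to0}r^{D_0-2}\int_{[W]_r}f\,dx\tag{4}
$$

for continuous $f$ of compact support.

### A. The product area

**Theorem 1.** *Assume (H1)–(H4). The limit (4) exists, and the quantities*

$$
\mathcal A^*=\varepsilon^{2-D_0}\!\int_\Omega w^{2-D_0}d\mathcal M,\qquad
P^*=\varepsilon^{2-D_0}\!\int_\Omega\big(w^{2-D_0}-w_-^{2-D_0}\big)d\mathcal M\tag{5}
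$$

*are positive and finite. As $\varepsilon\to0$, uniformly in $n\ge1$,*

$$
\mathcal A(n)=\mathcal A_{\rm p}(n)+\mathcal A^*\,[\Phi_\varepsilon(n)+o(1)],\tag{6}
$$

$$
P(n)=P^*\,[\Phi_\varepsilon(n)+o(1)].\tag{7}
$$

*Moreover, $e^{\kappa n}\mathcal A_{\rm p}(n)$ has a finite limit, which is positive for a droplet.*

Below, $n_0$ denotes a sufficiently large time independent of $\varepsilon$.

**Corollary.** *For a droplet, uniformly in $n\ge n_0$,*

$$
\mathcal A(n)=[\mathcal A_{\rm p}(n)+\mathcal A^*]\,[1+o(1)].\tag{8}
$$

*As $\varepsilon\to0$ and $n\to\infty$ in any manner, the reaction equation is therefore linear:*

$$
\mathcal A(n+1)-\mathcal A^*=e^{-\kappa}\,[\mathcal A(n)-\mathcal A^*]+o(\mathcal A(n)).\tag{9}
$$

### B. The production term

Well before $t_*$, Eq. (7) says only that $P\ll P^*$. The next result covers this stage as well.

**Theorem 2.** *Assume (H1)–(H4). As $\varepsilon\to0$, uniformly in $n\ge n_0$,*

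$$
P(n)=\varepsilon^{o(1)}\min_{0\le q\le d}\varepsilon^{1-q}e^{np(q)}.\tag{10}
$$

*For a droplet, production and area are related by*

$$
P=\varepsilon^{o(1)}\min_{0\le q\le d}\varepsilon^{1-q}\mathcal A^{-p(q)/\kappa}.\tag{11}
$$

For $\mathcal A\ge\varepsilon^{\kappa/\lambda_0}$ the minimum equals $\varepsilon\mathcal A^{-h/\kappa}$. For $\mathcal A\le\varepsilon^{\kappa/\lambda}$ it equals the constant $\varepsilon^{2-D_0}$. In between, the minimizing $q$ runs from $0$ to $d$.

### C. Comparison with the singular equation

Strict convexity and the identity $\kappa=\int_d^1\lambda_q\,dq$ give

$$
(1-d)\lambda_1<\kappa<(1-d)\lambda .\tag{12}
$$

**Steady state.** Equation (5) proves the exponent of Ref. [1] and determines its fitted factor. For a continuous front, the value to be used in the steady-state formula of Eq. (1) is

$$
g=\frac{\kappa}{2-D_0}\Big(\int_\Omega w^{2-D_0}d\mathcal M\Big)^{1/(2-D_0)} .
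$$

Since $2-D_1=\kappa/\lambda_1$ [20], Eq. (12) shows that replacing $D_0$ by $D_1$ gives a wrong steady-state exponent.

**Relaxation.** Equation (1) is linear in $\mathcal A^{1+\beta}$, and so is its discrete version. For any periodic $g$, they predict that the ratio $x_n$ of the area to its steady value obeys

$$
x_{n+1}^{1+\beta}-1=e^{-(1+\beta)\kappa}\,(x_n^{1+\beta}-1).
$$

By Eq. (9), the true limiting law is $x_{n+1}-1=e^{-\kappa}(x_n-1)$. By Eq. (8), every value $x_n>1$ occurs in the limit. The two laws agree only if $\beta=0$.

**Production.** Define

$$
Z(\theta)=\min_{0\le q\le d}\,[q+\theta p(q)],\qquad \theta_c=(1-d)/\kappa .
$$

At time $n=\theta L$ with $0<\theta<\theta_c$, Eq. (10) gives $P=\varepsilon^{1-Z(\theta)+o(1)}$. For a droplet, the singular term is $\varepsilon\mathcal A^{-\beta}=\varepsilon^{1-\theta d/\theta_c+o(1)}$.

The function $Z$ is concave, vanishes at $0$, and equals $d$ for $\theta\ge1/\lambda$. By Eq. (12), $1/\lambda<\theta_c$, so $Z$ lies strictly above its chord $\theta d/\theta_c$. The singular term is thus too small by a power of $\varepsilon$ throughout this interval.

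## IV. Theory

Constants $c,C>0$ do not depend on $\varepsilon$ or $n$. The sign $\asymp$ means equality up to such constants.

### A. The passive dynamics

We use the following known facts.

**(a) Confinement.** By (H1), orbit segments with both ends in a compact set $Q$ stay in $Q'$. By compactness, for each neighborhood of $\Sigma$ there is an $N$ such that these segments lie in it, apart from their first and last $N$ points. Likewise $W$ and $W^s$ are closed, and $S_n\cap Q$ lies within $o(1)$ of $W$ as $n\to\infty$.

**(b) Inclination lemma** [16]. Let $\Gamma$ be a finite union of compact smooth arcs, transversal to $W^s$, with no endpoint on $W^s$. For large $n$, the set $Q$ contains no endpoint of $F^n\Gamma$. Each point of $F^n\Gamma\cap Q$ is within $o(1)$ of some $z'\in W$, and its tangent is within $o(1)$ of $\pm e(z')$. The line field $\pm e$ is continuous on $W$. The same holds with time reversed, and uniformly over compact families of arcs.

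**(c) Markov model** [16]. The saddle lies in the interior of a union $R$ of disjoint curvilinear rectangles $R_i$. There are disjoint compact intervals $I_i$, a $C^{1+\alpha}$ submersion $\pi:R_i\to I_i$, and a mixing expanding $C^{1+\alpha}$ map $T$ such that

$$
\pi\circ F^{-1}=T\circ\pi\quad\text{on }R\cap FR=\pi^{-1}(\operatorname{dom}T).
$$

The domain of $T$ consists of finitely many disjoint closed intervals interior to the $I_i$, each mapped onto some $I_j$. The fibers of $\pi$ run from *end to end* of the rectangles, and $F^{-1}$ contracts them exponentially while they stay in $R$.

The components of $K_k=\operatorname{dom}T^k$ are the *cylinders of generation $k$*. We have $\pi^{-1}K_k=\bigcap_{j=0}^kF^jR$. The fibers over the Cantor set $K=\bigcap_k K_k$ are local unstable curves.

For inverse branches $\psi$ of the iterates of $T$, the functions $\ln|\psi'|$ are uniformly Hölder. Each cylinder is therefore comparable in length to its parent. Disjoint cylinders $I,I'$ are at distance at least $c\max(|I|,|I'|)$.

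Since $F$ preserves area, the periodic multipliers of $T$ have moduli $\Lambda_k$. Hence $p(q)$ is the pressure of $-q\ln|T'|$. By (H3), $\ln|T'|$ is nonlattice: it is not cohomologous to a function with values in a discrete subgroup of $\mathbb R$.

**(d) Minkowski content** [8]. In the nonlattice case, $r^{d-1}$ times Lebesgue measure on $[K]_r$ converges weakly to a finite nonzero measure $\nu$ on $K$. It satisfies $\nu(\psi E)=\int_E|\psi'|^d\,d\nu$. In particular, $\nu(I)\asymp|I|^d$ for cylinders.

**(e) Gibbs measures** [17]. There are ergodic probability measures $\mu_q$ with $\mu_q(I)\asymp|I|^qe^{-kp(q)}$ for cylinders of generation $k$, uniformly in $0\le q\le1$. Let $I_k(\xi)$ be the cylinder of generation $k$ containing $\xi$. Then $-k^{-1}\ln|I_k(\xi)|\to\lambda_q$ for $\mu_q$-almost every $\xi$. Moreover $p''(d)>0$, and

$$
\frac{-\ln|I_k(\xi)|-\lambda k}{\sqrt{p''(d)\,k}}
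$$

converges in law to a standard normal variable under $\mu_d$. The same holds under any probability measure absolutely continuous with respect to $\mu_d$ [18], such as $\nu$ conditioned on a cylinder.

**(f) Survival** [19]. There are a finite measure $\nu_1$ on $K$, positive on cylinders, and a positive continuous function $\omega$ on $\bigcup I_i$, such that

$$
e^{\kappa k}\,|J\cap T^{-k}D|\to\nu_1(J)\int_D\omega
$$

for every cylinder $J$ and Borel set $D$.

### B. The width of the reacted layer

Extend $w$ and $w_-$ to positive continuous functions on the plane, and put $\rho_n(y)=\operatorname{dist}(y,S_n)$. We first show that the reaction adds a layer of thickness $\varepsilon w$ to the passive image of the seed. This accounts for all overlaps between stripes.

**Lemma 1.** *Fix a compact set $Q$ and $0<\eta<1$. For all large $n$ and all small $\varepsilon$, within $Q$,*

$$
\{\rho_n\le(1-\eta)\varepsilon w\}\subset B_n\subset\{\rho_n\le(1+\eta)\varepsilon w\}.
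$$

*The thresholds for $n$ and $\varepsilon$ are independent of each other. The same holds for $FB_{n-1}$ with $w_-$ in place of $w$.*

*Proof.* Enlarge $Q$ to contain the seed. Every path from the seed to $Q$ then stays in $Q'$.

**Linearization.** Fix an integer $M$. Let $z\in\partial S_n$ lie near $Q'$, and let $\hat e$ be the unit tangent to $\partial S_n$ there. For $n-M\le t\le n$ put

$$
z(t)=F_{t,n}(z),\qquad v(t)=DF_{t,n}(z)\,\hat e .
$$

Consider a path within $O(\delta)$ of $z(t)$ at some time of this interval, where $\delta\ge\varepsilon$ is small. By Gronwall's inequality it is within $O(\delta)$ throughout. Let $\zeta(t)=v(t)\wedge[x(t)-z(t)]$, with $\wedge$ the planar cross product. The terms of $d\zeta$ linear in $x-z$ add up to $(\operatorname{div}u)\,\zeta\,dt=0$. Hence

$$
\zeta(n)-\zeta(n-M)=\varepsilon\int_{(n-M,n]}v\wedge a\;dm+O(\delta^2).\tag{13}
$$

In this proof, $O(\cdot)$ may depend on $M$, and $o(\cdot)$ refers to $n\to\infty$ and $\delta\to0$ at fixed $M$. By (b) and the exponential decay in Eq. (3), there are numbers $\chi_M\to0$ such that

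$$
|v(n-M)|\le\chi_M+o(1),\qquad \Big|\int_{(n-M,n]}|v|\,dm-w(z)\Big|\le\chi_M+o(1).\tag{14}
$$

Fact (b) also shows that the boundary is *flat*: the arc of $\partial S_n$ through $z$ crosses any disc of radius $O(\delta)$ about $z$ within $o(\delta)$ of its tangent line. The same holds for $\partial S_{n-M}$ at $z(n-M)$.

**Outer bound.** Take a path $x$ from the seed to $Q$ and write $r_j=\rho_j(x(j))$. Let $n$ be any large integer time on it with $r_n>0$. Choose a point $y\in S_{n-M}$ nearest to $x(n-M)$, and put $\delta=r_{n-M}+\varepsilon$.

For $0\le s\le1$, let $x^s$ be the path that starts at $y+s[x(n-M)-y]$ at time $n-M$ and has control $sa$. Then $x^0(n)\in S_n$, while $x^1(n)=x(n)\notin S_n$. Hence $z=x^s(n)$ lies on $\partial S_n$ for some $s$. Subtracting Eq. (13) for $x^s$ from Eq. (13) for $x^1$ gives

$$
|\hat e\wedge(x(n)-z)|\le|v(n-M)|\,r_{n-M}+\varepsilon\int_{(n-M,n]}|v|\,dm+O(\delta^2).
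$$

By flatness, $r_n$ exceeds the left side by at most $o(\delta)$. With Eq. (14),

$$
r_n\le[\chi_M+o(1)]\,r_{n-M}+\varepsilon\,[w(x(n))+\chi_M+o(1)].\tag{15}
$$

First choose $M$ with $\chi_M<1/4$. There are then $n_1$ and $\delta_1$ such that $r_n\le r_{n-M}/2+C\varepsilon$ whenever $n\ge n_1$ and $\delta\le\delta_1$. For $n<n_1$, Gronwall's inequality gives $r_n=O(\varepsilon)$. By induction, $r_n\le C'\varepsilon$ at all times once $\varepsilon$ is small. Inserting this bound into Eq. (15), now with $M$ as large as needed, proves the outer inclusion.

**Inner bound.** Let $y\in Q$ satisfy $0<\rho_n(y)\le(1-\eta)\varepsilon w(y)$, and let $z\in\partial S_n$ be nearest to $y$. Put $\delta=\varepsilon$. For $-1\le s\le1$, solve Eq. (2) backward from $x^s(n)=y$, with $a$ normal to $v$ and $v\wedge a=s|v|$. Equation (13) becomes

$$
\zeta(n-M)=\zeta(n)-s\,\varepsilon\int_{(n-M,n]}|v|\,dm+O(\varepsilon^2),\qquad|\zeta(n)|\le\rho_n(y).
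$$

For large $M$, the values at $s=\pm1$ have opposite signs and modulus at least $\eta\varepsilon w(y)/2$. Since $|v(n-M)|\le1$, the points $x^{\pm1}(n-M)$ lie at least this far from the tangent line at $z(n-M)$, on opposite sides.

The curve $s\mapsto x^s(n-M)$ joins these points inside a disc of radius $O(\varepsilon)$. By flatness it meets $\partial S_{n-M}\subset B_{n-M}$. Hence $y\in B_n$.

For $FB_{n-1}$, set $a=0$ during the final period in both arguments. This replaces $w$ by $w_-$. ∎

### C. Fattening an unfinished Cantor set

Fix a cylinder $J$ and a constant $C_0$. For $k$ at least the generation of $J$, call a closed set $E\subset J\cap K_k$ a *$k$-approximant* if it has between 1 and $C_0$ components in each cylinder of generation $k$ in $J$. Cross sections of $S_n$ will turn out to be such sets.

**Lemma 2.** *As $r\to0$, uniformly over $k$ and over $k$-approximants,*

$$
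|[E]_r\setminus E|=r^{1-d}\,\nu(J)\,[\Phi_r(k)+o(1)].
$$

*Proof.* **Uniform content.** We claim that, uniformly over all cylinders $I$,

$$
|[K\cap I]_r|=[1+o(1)]\,r^{1-d}\nu(I)\qquad\text{as }r/|I|\to0.\tag{16}
$$

Write $I=\psi(I_i)$. Given $\eta>0$, there is a generation, independent of $\psi$, such that on each of its cylinders $I'\subset I_i$ the derivative $|\psi'|$ equals a constant $b\asymp|I|$ up to a factor $1\pm\eta$. For small $r/|I|$, the sets $[K\cap\psi I']_r$ lie in the disjoint intervals $\psi I'$. Applying (d) to the finitely many $I'$, we find that each has length

$$
[1+O(\eta)]\,b\,(r/b)^{1-d}\nu(I')=[1+O(\eta)]\,r^{1-d}\nu(\psi I').
$$

Summing over $I'$ proves Eq. (16).

**An intermediate scale.** Put $L=\ln(1/r)$ and $H=\exp(L^{1/4})$. Call the maximal cylinders in $J$ of length at most $rH$ *cells*. They cover $K\cap J$ and have length $\asymp rH$.

The cell containing $\xi$ has generation at most $j$ exactly when $-\ln|I_j(\xi)|\ge L-L^{1/4}$. By (e),

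$$
\nu(\text{cells of generation}\le j)=\nu(J)\,[\Phi_r(j)+o(1)]\tag{17}
$$

for $j=L/\lambda+O(\sqrt L)$. By monotonicity in $j$, this holds uniformly for all $j$.

**Three contributions.** The set $E$ is covered by the cells of generation at most $k$ and the cylinders of generation $k$ longer than $rH$. These intervals are at mutual distance at least $crH\gg r$, so their contributions to $|[E]_r\setminus E|$ add. Choose $l=O(\ln H)$ so that $l$ further generations shorten any cylinder by a factor of at least $H^2$.

1. *Long cylinders of generation $k$.* Each contributes at most $2C_0r$ and has $\nu$-measure at least $c(rH)^d$. Their total is $O(r^{1-d}H^{-d})$.

2. *Cells $I$ of generation at most $k-l$.* Their subcylinders of generation $k$ have length at most $r/H$. Thus $E\cap I$ and $K\cap I$ are within Hausdorff distance $r/H$. Equation (16), at the radii $r(1\pm1/H)$ and $r/H$, gives
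$$
|[E\cap I]_r|=[1+o(1)]\,r^{1-d}\nu(I),\qquad|E\cap I|=o\big(r^{1-d}\nu(I)\big).
$$
Since $l=o(\sqrt L)$, Eq. (17) shows that these cells contribute $r^{1-d}\nu(J)[\Phi_r(k)+o(1)]$.

3. *Cells of generation in $(k-l,k]$.* By Eq. (17), their total $\nu$-measure is $o(1)$. Subdivide them until each piece has generation $k$ or length at most $r$. Each piece contributes $O(r)$ and has $\nu$-measure at least $cr^d$. Their total is $o(r^{1-d})$.

Adding the three contributions proves the lemma. ∎

### D. The product area

**Boxes.** Take a compact $Q$ containing $S$, $R$ and $\overline\Omega$ in its interior. Choose $N$ as in (a) for the neighborhood $\operatorname{int}R$, and put $\Pi=\pi\circ F^{-N}$. Near any point of $W\cap\operatorname{int}Q$, the manifold is the set $\{\Pi\in K\}$. With $\ell$ the arc length along unstable curves, define

$$
d\mathcal M=|\nabla\Pi|^{-d}\,d\ell\;d\nu(\Pi).\tag{18}
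$$

This measure is finite and positive on $\Omega$ and gives no mass to $\partial\Omega$. We will see that it is the limit (4).

At a point $z\in W\cap\operatorname{int}Q$, choose Cartesian coordinates with the $x_1$ axis along $e(z)$. Then $(x_1,\Pi)$ are local coordinates. A *box* is a set $U=\{x_1\in X,\ \Pi\in J\}$ in this chart, with $X$ a compact interval and $J$ a cylinder. Since $K$ avoids the endpoints of cylinders, $z$ is interior to arbitrarily small boxes.

Given $\eta>0$, take the box so small that, on a neighborhood of it, the level curves of $\Pi$ have slope below $\eta$. Require also that $w$, $w_-$ and $|\nabla\Pi|$ be constant there up to factors $1\pm\eta$. With $b=|\nabla\Pi(z)|$,

$$
\mathcal M(U)=[1+O(\eta)]\,b^{-d}\,|X|\,\nu(J).
$$

Let $\gamma$ be a vertical segment $x_1=\text{const}$ across $U$, and put $E=\Pi(\gamma\cap S_n)$.

**Lemma 3.** *There are $n_2$ and $C_0$ such that, for all large $n$ and all these segments, $E$ is a $k$-approximant with $k=n-n_2$.*

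*Proof.* By (a) and (c), $E\subset K_{n-2N}$.

By (H4) and the inclination lemma, some iterate of $\partial S$ crosses a rectangle from end to end. By the Markov property and mixing, there is $n_3$ such that $F^{j}\partial S$ crosses every rectangle in this way for all $j\ge n_3$. Then $F^{j+k}\partial S$ crosses every strip $\pi^{-1}I$ of generation $k$ from end to end.

Put $n_2=2N+n_3$ and $k=n-n_2$, and let $I\subset J$ have generation $k$. The curve $F^{-N}\gamma$ crosses $\pi^{-1}I$ from side to side, so it meets $F^{n-N}\partial S$ there. Thus $E$ meets $I$.

It remains to count components. Let $\gamma_I=\gamma\cap\Pi^{-1}I$. The curve $F^{-N-k}\gamma_I$ lies in one rectangle and projects injectively under $\pi$. Its angle with the fibers is bounded below, because $F^{-1}$ expands the coordinate $\pi$ and contracts the fibers. It therefore has bounded length. Its image $\Gamma=F^{-n}\gamma_I$ under a fixed iterate also has bounded length and lies in a fixed compact set.

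By (b) with time reversed, $\Gamma$ is everywhere close to $W^s$ in position and direction. Its intersections with $\partial S$ are thus close to the compact set $\partial S\cap W^s$, on which the crossing angle is bounded below. Consecutive intersections are then separated along $\Gamma$ by a fixed positive length. Their number is bounded, and so is the number of components of $E\cap I$. ∎

**Proof of Eqs. (4), (6) and (7).** By (b), for large $n$ the arcs of $\partial S_n$ near $U$ have no endpoints there and have slope below $2\eta$. For points of $U$ close to $S_n$, the vertical distance to $S_n$ therefore lies between $\rho_n$ and $(1+2\eta)\rho_n$. It is attained inside the box, since $K_{n-2N}$ stays away from the endpoints of $J$.

The map $\Pi$ multiplies vertical lengths by $b[1+O(\eta)]$. Lemmas 2 and 3 then give

$$
|\gamma\cap([S_n]_r\setminus S_n)|=r^{1-d}\big\{[1+O(\eta)]\,b^{-d}\nu(J)\,\Phi_r(n)+o(1)\big\}.
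$$

Here we used that bounded changes of $n$ or $\ln r$ alter $\Phi_r(n)$ by $o(1)$. Now integrate over $x_1$ and apply Lemma 1, with $r=[1+O(\eta)]\varepsilon w(z)$:

$$
\varepsilon^{d-1}|U\cap(B_n\setminus S_n)|=[1+O(\eta)]\,\Phi_\varepsilon(n)\int_Uw^{1-d}d\mathcal M+o(1).\tag{19}
$$

The same holds for every fixed smaller box in $U$.

Consider any sequence with $\varepsilon\to0$, $n\to\infty$ and $\Phi_\varepsilon(n)\to\varphi$. Let $f\ge0$ be continuous with support in $\operatorname{int}Q$. Cover $W\cap\operatorname{supp}f$ by the interiors of finitely many boxes, and split $f$ by a partition of unity. The part supported away from $W$ eventually misses $B_n$, by (a) and Lemma 1.

For each other part, subdivide its box until the function is nearly constant on each piece, and apply Eq. (19). Letting the mesh and then $\eta$ tend to zero gives

$$
\varepsilon^{d-1}\int_{B_n\setminus S_n}f\,dx\to\varphi\int f\,w^{1-d}\,d\mathcal M .
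$$

Since $\mathcal M(\partial\Omega)=0$, we may replace $f$ by the indicator function of $\Omega$.

If instead $n$ stays bounded, then $(B_n\setminus S_n)\cap\Omega$ lies within $O(\varepsilon)$ of $\partial S_n$. Its area is $O(\varepsilon)=o(\mathcal A^*)$, and $\Phi_\varepsilon(n)\to0$. Every sequence with $\varepsilon\to0$ has a subsequence of one of these two kinds, so Eq. (6) holds uniformly in $n$.

The same argument applies to $FB_{n-1}$ with $w_-$. Since $S_n\subset FB_{n-1}\subset B_n$, subtraction gives Eq. (7). Applied to $[W]_r$, with (d) in place of Lemma 2, it identifies the measure (18) with the limit (4). ∎

**The passive term.** Let $D_l^+$ be the set of points of $K_l$ whose fiber meets $S_{N+l}$. Let $D_l^-$ be the set of those whose fiber is contained in $S_{N+l}$. With $j=n-2N-l$, facts (a) and (c) give

$$
J\cap T^{-j}D_l^-\subset E\subset J\cap T^{-j}D_l^+ .
$$

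By (f), all limit points of $e^{\kappa n}|E|/\nu_1(J)$ lie between the two numbers

$$
a_l^\pm=e^{\kappa(2N+l)}\int_{D_l^\pm}\omega .
$$

We show that $a_l^+-a_l^-\to0$. For a cylinder $I$ of generation $l$, the strip $F^{-l}\pi^{-1}I$ contains a stable curve crossing a rectangle. The fibers of this strip have length $O(e^{-cl})$. Those coming from $D_l^+\setminus D_l^-$ meet $\partial S_N$, so they cut the stable curve within $O(e^{-cl})$ of $\partial S_N$. By (H4), this part of the stable curve has length $O(e^{-cl})$.

Bounded distortion now gives $|I\cap(D_l^+\setminus D_l^-)|\le Ce^{-cl}|I|$. By (e) with $q=1$, the lengths $|I|$ sum to $O(e^{-\kappa l})$. Hence $a_l^+-a_l^-\to0$, and $e^{\kappa n}|E|\to a_\infty\nu_1(J)$ with one constant $a_\infty$ for all boxes and segments. Integrating over boxes as before,

$$
e^{\kappa n}\mathcal A_{\rm p}(n)\to a_\infty\int_\Omega|\nabla\Pi|^{-1}\,d\ell\;d\nu_1(\Pi).
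$$

For a droplet, $S_N$ contains a neighborhood of a point whose forward orbit stays in $R$. Then $D_l^-$ contains an interval for large $l$, so $a_\infty\ge a_l^->0$. This completes the proof of Theorem 1. ∎

**Proof of the Corollary.** By Eq. (12), we can choose $\theta$ with $1/\lambda<\theta<\theta_c$. For $n_0\le n\le\theta L$ we have $\mathcal A_{\rm p}(n)\ge c\,\varepsilon^{\kappa\theta}\gg\mathcal A^*$. For $n\ge\theta L$ we have $\Phi_\varepsilon(n)\to1$. In both ranges Eq. (6) gives Eq. (8). Equation (9) follows because $\mathcal A_{\rm p}(n+1)/\mathcal A_{\rm p}(n)\to e^{-\kappa}$. ∎

### E. The production term

We now prove Theorem 2. Equation (10) states that $P(n)=\varepsilon^{1-Z(n/L)+o(1)}$.

**Upper bound.** By Lemma 1, $P(n)\le|\Omega\cap([S_n]_{C\varepsilon}\setminus S_n)|$. For $n\ge n_0$ and small $\varepsilon$, finitely many fixed boxes cover this set.

On each vertical segment, subdivide $J$ until every piece has generation $k=n-n_2$ or length at most $\varepsilon$. By Lemma 3, each piece contributes $O(\varepsilon)$. Each has length at least $c\varepsilon$ and generation at most $n$. For $0\le q\le d$ we have $p(q)\ge0$, so by (e) each piece has $\mu_q$-measure at least $c\,\varepsilon^qe^{-np(q)}$. This bounds the number of pieces and gives

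$$
P(n)\le C\varepsilon^{1-q}e^{np(q)}\qquad(0\le q\le d).
$$

**Lower bound.** Take one box inside $\Omega$, with $\eta$ small compared with $1-w_-/w$. By Lemma 1 there are constants $0<c_1<c_2$ such that, on each vertical segment, all points with

$$
c_1\varepsilon<\operatorname{dist}(\Pi,E)<c_2\varepsilon
$$

belong to $B_n\setminus FB_{n-1}$.

Let $I\subset J$ be a cylinder of generation $j\le k$ with $|I|\ge C_2\varepsilon$. It meets $E$, and for large $C_2$ the rest of $E$ is farther than $2c_2\varepsilon$ from it. Just beyond the last point of $E\cap I$ there is therefore an interval of such points, of length $(c_2-c_1)\varepsilon$. These intervals are disjoint for different $I$ of the same generation. If $\mathcal N_j$ counts these cylinders, then

$$
P(n)\ge c\,\varepsilon\,\mathcal N_j .\tag{20}
$$

The function $Z$ is continuous on $[0,\infty]$, so it suffices to treat sequences with $n/L\to\theta\in[0,\infty]$. For $\theta=0$, take $I=J$, which gives $P(n)\ge c\varepsilon$.

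For $\theta>0$, put $\theta'=\min(\theta,1/\lambda)$, so that $Z(\theta')=Z(\theta)$. Let $q$ attain the minimum defining $Z(\theta')$. Then $\theta'\lambda_q\le1$, with equality if $q>0$. Fix a small $\eta'>0$ and take $j=\lfloor(1-\eta')\theta'L\rfloor$, which is eventually at most $k$.

By (e), cylinders of generation $j$ and length $e^{-j[\lambda_q+o(1)]}$ carry at least half of $\mu_q(J)$. They are longer than $C_2\varepsilon$, because $j\lambda_q\le(1-\eta')L$. Each has measure $e^{-j[q\lambda_q+p(q)+o(1)]}$. Using $q\theta'\lambda_q=q$, we obtain

$$
\ln\mathcal N_j\ge(1-\eta')\,L\,[q+\theta'p(q)]-o(L)=(1-\eta')\,L\,Z(\theta)-o(L).
$$

Since $\eta'$ is arbitrary, Eq. (20) gives the lower bound in Eq. (10).

Finally, for a droplet Eq. (8) gives $\mathcal A(n)\asymp\exp[-\kappa\min(n,\theta_cL)]$. As $Z$ is constant beyond $1/\lambda<\theta_c$, we may replace $n$ by $\min(n,\theta_cL)$ in Eq. (10). This is Eq. (11). ∎

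## V. Discussion

The theorems are statements about the limit $\varepsilon\to0$, uniform in time. They do not assert convergence as $n\to\infty$ at fixed $\varepsilon$, nor do they describe deviations much smaller than $\mathcal A^*$.

The delay between the saturation of production and that of the area is about $(\theta_c-1/\lambda)\ln(1/\varepsilon)$. Its coefficient is small when stretching is nearly uniform. Equation (1) may therefore still be a useful approximation over a limited range of scales.

Some condition such as (H3) is needed for a constant amplitude. The uniform baker map violates it, and its amplitude oscillates with the logarithm of the reaction range [7]. We have not treated no-slip walls or KAM islands. In particular, the cylinder flow simulated in Ref. [1] has a nonhyperbolic boundary layer, which the theory given there also sets aside. The collisional reaction and the effects of finite particle size are likewise outside this paper.

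For flows satisfying our assumptions, we have established the following.

- The product consists of the passive image of the seed and a layer of local thickness $\varepsilon w$, fixed by the past stretching of the unstable manifold.
- The steady area has the exponent $2-D_0$ even on a multifractal saddle. Its amplitude does not depend on the seed and is given by Eq. (5) at each phase of the flow.
- Production reaches its steady value at the time $\ln(1/\varepsilon)/\lambda$, through a Gaussian window of width proportional to $\sqrt{\ln(1/\varepsilon)}$. For a line seed, the area follows the same profile.
- The dependence of production on area involves the whole pressure function on $[0,D_0-1]$ and is not a single power.
- A droplet relaxes to the steady state by a linear law, at the passive escape rate $\kappa$ rather than the rate $\kappa/(2-D_0)$ implied by Eq. (1).
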